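\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[Smooth GIET with wandering intervals: a direct construction]{Smooth Generalized Interval Exchange Transformations with Wandering Intervals,\\ by a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using derived from pseudo-Anosov maps, Carrand proved that above every self-similar interval exchange transformation there is a uniquely ergodic $\cC^1$ generalized one, with wandering intervals, which is the Poincar\'e map of a $\cC^1$ flow. We give a short elementary proof, valid for every minimal and uniquely ergodic interval exchange. The map is the primitive of an explicit continuous function, as in Denjoy's examples, and the flow is explicit as well. We also reprove Carrand's theorem on the flow renormalized by a derived from pseudo-Anosov map, for a larger range of parameters, from one contraction estimate and an explicit semi-conjugacy.
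\end{abstract}

\maketitle

\section{Introduction}

Denjoy \cite{Denjoy} showed that a $\cC^2$ circle diffeomorphism without periodic points has no wandering interval, whereas a $\cC^1$ one may have some. In higher genus, rotations give way to interval exchange transformations (IET), and circle diffeomorphisms to generalized interval exchange transformations (GIET), whose branches are increasing homeomorphisms instead of translations. We refer to \cite{Yoccoz} for background.

For GIET, wandering intervals occur even with affine branches. Levitt \cite{Levitt} gave the first example. Camelier and Gutierrez \cite{CG}, then Bressaud, Hubert and Maass \cite{BHM}, obtained examples semi-conjugated to certain self-similar IET, that is, to IET induced by an invariant foliation of a pseudo-Anosov map. Marmi, Moussa and Yoccoz \cite{MMY} treated almost every IET of genus at least two. In class $\cC^1$, Carrand \cite[Theorem~1.1]{Carrand} reached every self-similar IET. More recently, Marchese and Palmisano \cite{MP} obtained a related realization theorem for Cherry flows, whose return maps have a flat piece and so are not GIET in the present sense.

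The purpose of this paper is to give a simple proof of Carrand's theorem, in the following stronger form.

\begin{theorem}\label{thm:1}
Let $T_0$ be a minimal and uniquely ergodic IET, for instance a self-similar one, and let $N\in\{1,2,\dots,\infty\}$. There is a $\cC^1$ GIET $T$, semi-conjugated to $T_0$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The only minimal set of $T$ is a Cantor set $\Omega$, which is an attractor for both $T$ and $T^{-1}$.
\item $T$ has exactly one invariant probability measure $\nu$, and the support of $\nu$ is $\Omega$.
\item $T$ has wandering intervals, and the maximal ones form exactly $N$ orbits.
\item $T$ is a Poincar\'e map of the flow of a $\cC^1$ vector field on a closed surface.
\end{enumerate}
\end{theorem}

This is the content of Propositions~\ref{prop:map} and~\ref{prop:flow}. Self-similar IET satisfy the hypotheses because the invariant foliations of a pseudo-Anosov map are minimal and uniquely ergodic \cite[Expos\'es 9 and 12]{FLP}. No other result on IET or on pseudo-Anosov maps enters the proof.

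In \cite{Carrand}, a pseudo-Anosov map is first perturbed into a map $f$ with a hyperbolic set. A stable vector field of $f$ is shown to be continuous, then Lipschitz, then $\cC^1$, then continuous in the parameters. Finally its return map is compared with $T_0$ by a homotopy and Rauzy--Veech induction. We avoid all these steps by starting from the semi-conjugacy: we blow up $N$ orbits of $T_0$ and write down $T'$.

This method is that of Denjoy and Bohl \cite{Denjoy,Bohl} on the circle (see also \cite[Chapter~X]{Herman}), and we claim no originality for it. Blowing up an orbit of an IET is also the starting point of \cite{CG,BHM,MMY}. There the slopes dictate the lengths of the gaps, and their summability is the hard point. In class $\cC^1$ the lengths can be chosen freely. Specialists may well be aware of this, but we know of no proof of Theorem~\ref{thm:1} written along these lines.

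As Carrand points out in the case of the torus \cite[Section~3]{Carrand2}, a blow-up has no reason to be renormalized by a hyperbolic map. His second theorem \cite[Theorem~1.2]{Carrand} says that the flows he constructs are. We give a short proof of that result too.

\begin{theorem}\label{thm:2}
Let $f$ be one of the derived from pseudo-Anosov maps of Section~\ref{sec:pert}, obtained from a pseudo-Anosov map $\varphi$ with expansion factor $\lambda$ on a surface $S$ with conical set $\Sigma$. There are a hyperbolic attractor $K$ of $f^{-1}$ and a flow $h_t$ on $S\smallsetminus\Sigma$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The trajectories in $K$ are complete, and they are the stable manifolds of $f$.
\item $f\circ h_{\lambda t}=h_t\circ f$ wherever these maps are defined.
\item $h_t$ has exactly one invariant probability measure $\mu$, and the support of $\mu$ is $K$.
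\item Every infinite half-trajectory has limit set $K$. In particular $h_t$ is minimal on $K$.
\item $h_t$ is a suspension flow over a GIET $T$ which is semi-conjugated to a self-similar IET, has wandering intervals, and satisfies (i) and (ii) of Theorem~\ref{thm:1}.
\item Up to normalization, $\mu=\nu\otimes\Leb$. This measure is SRB for $f^{-1}$, and $(f,\mu)$ is Bernoulli, hence mixing.
\end{enumerate}
If the bump functions defining $f$ are $\cC^2$, then $h_t$ and $T$ are $\cC^1$.
\end{theorem}

The proof is completed in Section~\ref{sec:mu}. As in the last section of \cite{Carrand}, the words ``attractor'' and ``SRB'' refer to $f^{-1}$. The estimates of \cite{Carrand} require the amplitudes $\beta_\sigma$ of the perturbation to satisfy $\lambda^{-2}<\lambda+\beta_\sigma<1$, while ours cover $0<\lambda+\beta_\sigma<1$.

The maps $f$ and their stable vector field are those of \cite{Carrand}, which builds on Smale \cite{Smale} and Coud\`ene \cite{Coudene}. Obtaining a smooth invariant field as a fixed point goes back to Hirsch and Pugh \cite{HP}. The semi-conjugacy $\lim\varphi^{-n}\circ f^n$ is that of Franks \cite{Franks} on the torus; see \cite{BL} for blow-downs in higher genus. Two choices make the argument short. The first is a weight for which a single estimate gives all the regularity. The second is a family of rectangles whose vertical sides are unaffected by the perturbation.

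\subsection{Organisation of the paper}
Section~\ref{sec:blow} contains the whole proof of Theorem~\ref{thm:1}, and the later sections are needed only for Theorem~\ref{thm:2}. In Section~\ref{sec:dpa} we recall the maps $f$ and construct the renormalized flow. In Section~\ref{sec:induced} we semi-conjugate its return map to a self-similar IET and conclude.

\section{A smooth GIET with wandering intervals}\label{sec:blow}

In this section we first show that the dynamics of a GIET can be read off a semi-conjugacy. We then construct the map and the flow of Theorem~\ref{thm:1}.

A GIET is a bijection $T$ of $I=[0,L)$ which maps each interval of a finite partition into right-open intervals onto a right-open interval, by an increasing homeomorphism. It is $\cC^1$ if these branches extend to $\cC^1$ diffeomorphisms between the closed intervals. An IET is minimal if all its forward and backward orbits are dense. An open interval is \emph{wandering} if the iterates of $T$ are continuous on it and its images are pairwise disjoint.

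A compact set $\Omega\subset[0,L]$ is \emph{invariant} if $T(\Omega\cap I)=\Omega\cap I\neq\emptyset$. It is an \emph{attractor} for $T$ and $T^{-1}$ if it is the limit set of every forward and every backward orbit. An invariant attractor lies in every compact invariant set, so it is the only minimal set.

\subsection{Consequences of a semi-conjugacy}

The following lemma is the analogue of Poincar\'e's description of circle homeomorphisms. The exceptional fibres allowed in (S1) are needed only in Section~\ref{sec:induced}.

\begin{lemma}\label{lem:semi}
Let $T_0$ be a minimal and uniquely ergodic IET of $[0,1)$, let $T$ be a GIET of $I$, and let $P:[0,L]\to[0,1]$ be continuous, non-decreasing and onto. Assume that
\begin{enumerate}[label=(S\arabic*)]
\item $P\circ T=T_0\circ P$ outside finitely many fibres of $P$;
\item $P(T^nz)\neq P(z)$ for all $z\in I$ and $n\geqslant1$.
\end{enumerate}
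Let $\nu$ be the atomless measure given by $\nu([0,z])=P(z)$, and let $\Omega$ be its support, that is, the set of points near which $P$ is not constant. Then $\Omega$ is an attractor for $T$ and $T^{-1}$, and $\nu$ is the only invariant probability measure of $T$.
\end{lemma}

\begin{proof}
By (S1) and (S2), the image under $P$ of a half-orbit of $T$ eventually follows a half-orbit of $T_0$, so all its tails are dense. If $A$ is an interval neighbourhood of a point of $\Omega$, then $P(A)$ has non-empty interior, and the preimage of this interior lies in $A$ by monotonicity. So the half-orbit enters $A$ infinitely often. A point outside $\Omega$ has a neighbourhood contained in one fibre, which the half-orbit enters at most once. Thus the limit set is $\Omega$.

We have $P_*\nu=\Leb$, and this identity characterizes $\nu$. Indeed, if $P_*\nu'=\Leb$, then $\nu'([0,z])$ lies between $\nu'\{P<P(z)\}$ and $\nu'\{P\leqslant P(z)\}$, which both equal $P(z)$. The fibres are $\nu$-null, so (S1) gives $P_*T_*\nu=\Leb$, whence $T_*\nu=\nu$. Now let $\nu'$ be any invariant probability measure. The iterates of a fibre are disjoint by (S2), so fibres are $\nu'$-null. By (S1), $P_*\nu'$ is $T_0$-invariant. Hence $P_*\nu'=\Leb$ and $\nu'=\nu$.
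\end{proof}

\subsection{Construction of the GIET}

Let $T_0$ act on $[0,1)$. Its orbits are countable and infinite, so we can choose $N$ distinct orbits $(T_0^nx_j)_{n\in\Z}$, indexed by $j=1,2,\dots$, which avoid the endpoints of the exchanged intervals. Let $X$ be their union, and set
\[
\ell(T_0^nx_j)=(j+|n|+2)^{-3},\qquad \ell=0\ \text{ outside }X .
\]
Then $\sum_{x\in X}\ell(x)<\infty$, even when $N=\infty$. The ratios $q(x)=\ell(T_0x)/\ell(x)$, $x\in X$, are at least $(3/4)^3>1/3$, and they tend to $1$ along any enumeration of $X$.

We insert an interval of length $\ell(x)$ at each point $x\in[0,1]$. Put
\[
H(x)=x+\sum_{x'<x}\ell(x'),\qquad J_x=[H(x),H(x)+\ell(x)],\qquad L=H(1).
\]
The sets $J_x$ partition $[0,L]$. The map $P$ equal to $x$ on $J_x$ is non-decreasing and onto $[0,1]$, hence continuous.

Let $\chi(s)=6s(1-s)$ on $[0,1]$ and $\chi=0$ elsewhere, so that $\int\chi=1$ and $0\leqslant\chi\leqslant 3/2$. Define
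\begin{equation}\label{eq:g}
g(z)=1+\sum_{x\in X}\bigl(q(x)-1\bigr)\,\chi\Bigl(\frac{z-H(x)}{\ell(x)}\Bigr).
\end{equation}
The terms have disjoint supports and their sup norms tend to $0$, so $g$ is continuous. It is positive because $q>1/3$. Moreover
\begin{equation}\label{eq:gap}
\int_{J_x}g=\ell(T_0x)\qquad\text{for every }x\in[0,1).
\end{equation}
For each interval $[c,c')$ exchanged by $T_0$, set
\begin{equation}\label{eq:T}
T(z)=H(T_0c)+\int_{H(c)}^z g,\qquad H(c)\leqslant z<H(c').
\end{equation}

\begin{proposition}\label{prop:map}
The map $T$ is a $\cC^1$ GIET of $I=[0,L)$, it satisfies $P\circ T=T_0\circ P$ on $I$, and it has properties (i)--(iii) of Theorem~\ref{thm:1}.
\end{proposition}

\begin{proof}
Let $x\in[c,c')$. Since $T_0$ translates $[c,x)$ onto $[T_0c,T_0x)$, \eqref{eq:g} gives
\[
\int_{H(c)}^{H(x)}g=H(x)-H(c)+\sum_{c\leqslant x'<x}\bigl(\ell(T_0x')-\ell(x')\bigr)
=x-c+\sum_{c\leqslant x'<x}\ell(T_0x')=H(T_0x)-H(T_0c).
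\]
Thus $T(H(x))=H(T_0x)$, and by \eqref{eq:gap} $T$ maps $J_x$ bijectively onto $J_{T_0x}$. So $T$ is a bijection of $I$ and $P\circ T=T_0\circ P$. Each branch has derivative $g$, which is continuous and positive on $[0,L]$. Hence $T$ is a $\cC^1$ GIET.

Condition (S2) holds because $T_0$ has no periodic point. Lemma~\ref{lem:semi} gives (ii) and shows that
\[
\Omega=[0,L]\smallsetminus\bigcup_{x\in X}\operatorname{int}J_x
\]
is an attractor for $T$ and $T^{-1}$. This set is invariant, since $T$ permutes the removed intervals. It has no isolated point because $\nu$ has no atom, and it has empty interior because $X$ is dense. This proves (i).

The intervals $\operatorname{int}J_x$, $x\in X$, are wandering and form $N$ orbits. An open interval that meets $\Omega$ is visited infinitely often by every orbit, so it is not wandering. This proves (iii).
\end{proof}

\subsection{Construction of the flow}

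We factor $T$ into a diffeomorphism followed by an IET. The first is realized by an isotopy and the second by a gluing.

\begin{proposition}\label{prop:flow}
The map $T$ has property (iv) of Theorem~\ref{thm:1}.
\end{proposition}

\begin{proof}
Let $\psi(z)=\int_0^zg$. The images of the branches of $T$ tile $I$, so $\psi(L)=L$. As $g(0)=g(L)=1$, the map $\psi$ is a $\cC^1$ diffeomorphism of the circle $\R/L\Z$. The branches of $E=T\circ\psi^{-1}$ have derivative $1$, so $E$ is an IET of $I$.

Take a smooth function $\kappa:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Then
\[
\Psi(z,y)=\bigl(z+\kappa(y)(\psi(z)-z),\,y\bigr)
\]
is a $\cC^1$ diffeomorphism of the cylinder $(\R/L\Z)\times[0,1]$, since $1-\kappa+\kappa g>0$. The map $\partial_y\Psi=\bigl(\kappa'(y)(\psi(z)-z),1\bigr)$ is also $\cC^1$. Hence $Y=(\partial_y\Psi)\circ\Psi^{-1}$ is a $\cC^1$ vector field. It equals $(0,1)$ near the boundary, and its trajectories $y\mapsto\Psi(z,y)$ lead from $(z,0)$ to $(\psi(z),1)$.

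Glue the top of the cylinder to the bottom by $(z,1)\sim(E(z),0)$, one closed interval of $E$ at a time. The result is a closed translation surface, on which $Y$ is $\cC^1$ away from the finitely many vertices. The first return map to $I\times\{\frac14\}$ is $E\circ\psi=T$, except at the finitely many points whose trajectory first runs into a vertex.

Near a vertex of angle $2\pi n$, take a complex coordinate $\zeta$ such that $\zeta^n$ is the flat coordinate. There $Y=i/(n\zeta^{n-1})$. Multiply $Y$ by a smooth function which is positive off the vertices and equals $|\zeta|^{2n-2}$ near each of them. The field becomes $i\bar\zeta^{\,n-1}/n$ near the vertices, so it is $\cC^1$ on the whole surface, and the return map is unchanged.
\end{proof}

The proof of Theorem~\ref{thm:1} is complete.

\section{Derived from pseudo-Anosov maps and the renormalized flow}\label{sec:dpa}

We now turn to Theorem~\ref{thm:2}. After recalling the maps of \cite[Section~2.1]{Carrand}, we obtain their stable vector field, together with its regularity, as the fixed point of a contraction.

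\subsection{The perturbation}\label{sec:pert}

Let $S$ be a closed translation surface with conical set $\Sigma\neq\emptyset$, and let $e_h,e_v$ be the horizontal and vertical unit fields. Let $\varphi$ be an affine homeomorphism of $S$ with derivative $\operatorname{diag}(\lambda,\lambda^{-1})$, $\lambda>1$, which fixes each conical point and each separatrix. There is no horizontal or vertical closed leaf or saddle connection, since iterates of $\varphi^{\pm1}$ would make it arbitrarily short.

Choose disjoint embedded discs of radii $\alpha_\sigma$ around the points $\sigma\in\Sigma$. Each is a branched cover of a Euclidean disc, from which it inherits functions $x$, $y$ and $r=\sqrt{x^2+y^2}$. On the disc around $\sigma$, let
\[
m=\lambda+\beta_\sigma k_\sigma(r/\alpha_\sigma),\qquad -\lambda<\beta_\sigma<1-\lambda .
\]
The bump function $k_\sigma$ is even, supported in $[-1,1]$ and non-increasing on $[0,1]$. It has a Lipschitz derivative, and $k_\sigma(0)=1$. Thus $m$ is a non-decreasing function of $r$, going from $m(0)\in(0,1)$ to $\lambda$. It equals $1$ at some radius $\rho_\sigma$, and we assume $m'(\rho_\sigma)>0$. This is automatic if $k_\sigma'<0$ on $(0,1)$. It is used in \cite{Carrand} as well, and without it the fixed points $(\pm\rho_\sigma,0)$ below are not hyperbolic.

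Let $s(x,y)=(mx/\lambda,y)$ on each sheet of the discs, let $s$ be the identity elsewhere, and set
\[
f=\varphi\circ s,\qquad\text{so that }f(x,y)=(mx,y/\lambda)\text{ near }\Sigma .
\]
In the basis $(e_h,e_v)$, with subscripts denoting partial derivatives,
\[
\D f=\begin{pmatrix}a&b\\0&\lambda^{-1}\end{pmatrix},\qquad a=m+x\,m_x\geqslant m>0,\qquad b=x\,m_y
\]
in the discs, while $a=\lambda$ and $b=0$ elsewhere. In particular $s$ restricts to an increasing homeomorphism of each horizontal chord of the discs. So $f$ is a homeomorphism of $S$ and a $\cC^1$ diffeomorphism of $S\smallsetminus\Sigma$. Put
\[
D=\bigcup_{\sigma\in\Sigma}\{r<\rho_\sigma\},\qquad \Gamma=D\cap\{x=0\},\qquad U=\bigcup_{n\geqslant0}f^{-n}(D),\qquad K=S\smallsetminus U .
\]

\begin{lemma}\label{lem:K}
We have $f(D)\subset D$, and $U$ is the basin of attraction of $\Sigma$. The set $K$ is a non-empty compact attractor of $f^{-1}$. Moreover $a\geqslant1$ outside $D$, and $\min_Ka>1$.
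\end{lemma}

\begin{proof}
On $D$ we have $m<1$ and $r\circ f\leqslant\max(m,\lambda^{-1})\,r$. As $m$ is non-decreasing in $r$, orbits starting in $D$ stay there and converge to $\Sigma$. The complement of the discs $\{r<\rho_\sigma/2\}$ is therefore a trapping region for $f^{-1}$, with maximal invariant set $K$. This set contains the fixed points $(\pm\rho_\sigma,0)$. Finally, $a=m+x^2m'(r)/r$ in the discs. So $a\geqslant1$ outside $D$, with equality only at the points $(0,\pm\rho_\sigma)$, which $f$ maps into $D$.
\end{proof}

\subsection{Smoothness of the stable vector field}

\begin{proposition}\label{prop:u}
There is a bounded, locally Lipschitz function $u$ on $S\smallsetminus\Sigma$, with bounded gradient and vanishing on $\Gamma\smallsetminus\Sigma$, such that $v=e_v+u\,e_h$ satisfies
\begin{equation}\label{eq:v}
\D f\,v=\lambda^{-1}\,v\circ f .
\end{equation}
If the functions $k_\sigma$ are $\cC^2$, then $u$ is $\cC^1$.
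\end{proposition}

\begin{proof}
Equation \eqref{eq:v} reads $u=\cL u-b/a$, where $\cL\phi=(\phi\circ f)/(\lambda a)$. We introduce the weight
\[
w=|x|/\rho_\sigma\ \text{ on }D,\qquad w=1\ \text{ outside }D,
\]
and write $\|\phi\|_w=\operatorname{ess\,sup}|\phi|/w$. On $D$ we have $w\circ f=mw$, and outside $D$ we have $w\circ f\leqslant1\leqslant a$. Hence $w\circ f\leqslant aw$ everywhere, which gives
\begin{equation}\label{eq:L}
\|\cL\phi\|_w\leqslant\lambda^{-1}\|\phi\|_w .
\end{equation}

As a function of $(x,y)$, $m$ has a Lipschitz gradient, because the eigenvalues $m''$ and $m'/r$ of its Hessian are bounded. So $a$, $1/a$ and $b$ are bounded and locally Lipschitz, with bounded gradients. Since $b=xm_y$ and $b_y=xm_{yy}$, both $\|b\|_w$ and $\|b_y\|_w$ are finite. For $0<\varepsilon\leqslant1$, the function $b/a$ therefore belongs to the Banach space of locally Lipschitz functions on $S\smallsetminus\Sigma$ for which
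\[
\|\phi\|=\|\phi\|_w+\varepsilon\|\phi_x\|_\infty+\varepsilon^2\|\phi_y\|_w<\infty .
\]
For $\phi$ in this space, the chain rule gives almost everywhere
\[
(\cL\phi)_x=\lambda^{-1}\phi_x\circ f-\frac{a_x}{a}\,\cL\phi,\qquad
(\cL\phi)_y=\lambda^{-1}\cL(\phi_y)+\frac{b}{\lambda a}\,\phi_x\circ f-\frac{a_y}{a}\,\cL\phi .
\]
By \eqref{eq:L}, there is a constant $C$, independent of $\varepsilon$, such that
\[
\|(\cL\phi)_x\|_\infty\leqslant\lambda^{-1}\|\phi_x\|_\infty+C\|\phi\|_w,\qquad
\|(\cL\phi)_y\|_w\leqslant\lambda^{-2}\|\phi_y\|_w+C\|\phi_x\|_\infty+C\|\phi\|_w .
\]
Thus $\|\cL\phi\|\leqslant(\lambda^{-1}+2C\varepsilon)\|\phi\|$, and $\cL$ is a contraction for small $\varepsilon$. The sum $u=-\sum_{n\geqslant0}\cL^n(b/a)$ solves the equation. It vanishes on $\Gamma\smallsetminus\Sigma$ because it is continuous and $\|u\|_w<\infty$. If the $k_\sigma$ are $\cC^2$, the terms of the series are $\cC^1$, and the series converges uniformly together with its derivatives.
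\end{proof}

Let $h_t$ be the flow of $v$. A trajectory stops if it reaches $\Sigma$. The flow is $\cC^1$ when $u$ is.

\begin{corollary}\label{cor:flow}
The set $K$ is hyperbolic and invariant under $h_t$. Assertions (i) and (ii) of Theorem~\ref{thm:2} hold.
\end{corollary}

\begin{proof}
By \eqref{eq:v}, the curves $t\mapsto f(h_{\lambda t}z)$ and $t\mapsto h_t(fz)$ solve the same Cauchy problem, which gives (ii). Hence $f^n(h_tz)$ lies within $\lambda^{-n}|t|\sup|v|$ of $f^nz$. So each trajectory lies entirely in $U$ or entirely in $K$. Those in $K$ are complete, because $K$ is compact and disjoint from $\Sigma$. Over $K$, the line $\R e_h$ is uniformly expanded by Lemma~\ref{lem:K}, and $\R v$ is uniformly contracted by \eqref{eq:v}. Thus $K$ is hyperbolic, and its stable manifolds are the integral curves of $v$.
\end{proof}

\section{The induced GIET and the invariant measure}\label{sec:induced}

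Here we show that $h_t$ and the vertical flow have the same flow boxes, and that $\varphi^{-n}\circ f^n$ converges to a semi-conjugacy between them. Lemma~\ref{lem:semi} then applies.

\subsection{A common decomposition into rectangles}

Let $\gamma$ be a horizontal segment that leaves a conical point to the right and ends on a vertical separatrix. We use the classical decomposition into zippered rectangles (see \cite{Yoccoz}). The return map $T_0$ of the vertical flow to $\gamma$ is an IET, here a self-similar one, and the return time is a constant $\tau_i$ on each exchanged interval $I_i$. The rectangles $R_i=\overline{I_i}\times[0,\tau_i]$ tile $S$, and their vertical sides consist of points of $\Sigma$ and compact pieces of vertical separatrices.

Replacing $\gamma$ by $\varphi^n(\gamma)$ only rescales $T_0$, and it contracts these pieces towards $\Sigma$. So we may assume that \emph{all the vertical sides lie in $\Gamma$}.

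\begin{proposition}\label{prop:susp}
The flow $h_t$ is the suspension, with roof $\tau_i$ over $I_i$, of a GIET $T$ of $\gamma$ having the same intervals and permutation as $T_0$. If the $k_\sigma$ are $\cC^2$, then $T$ is $\cC^1$.
\end{proposition}

\begin{proof}
On $R_i$ the function $u$ is Lipschitz and vanishes on the vertical sides. So the solutions of $\dot x=u$, $\dot y=1$ starting on the base fill $R_i$ and reach the top at time $\tau_i$. They define an increasing homeomorphism $\psi_i$ of $\overline{I_i}$, and we put $T=T_0\circ\psi_i$ on $I_i$. (At the left endpoint of $I_i$, this amounts to following the left side of $R_i$, even through a conical point.)

If $u$ is $\cC^1$, then $\psi_i'=\exp\int_0^{\tau_i}u_x\,\D t$ in the interior of $I_i$, the integral being taken along the solution. The function $u_x$ is bounded, and continuous except at finitely many points of the sides. By dominated convergence, $\psi_i'$ extends to a positive continuous function on $\overline{I_i}$.
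\end{proof}

\subsection{The semi-conjugacy}

\begin{proposition}\label{prop:P}
The maps $P_n=\varphi^{-n}\circ f^n$ converge uniformly to a map $P:S\to S$ such that $P\circ f=\varphi\circ P$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $P$ maps each horizontal section of each $R_i$ onto itself, and is non-decreasing on it;
\item $P$ maps each trajectory arc in $R_i$ to a vertical segment;
\item $P(x,y)=(0,y)$ on $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $P_{n+1}=s_n\circ P_n$, where $s_n=\varphi^{-n}\circ s\circ\varphi^n$. The homeomorphism $s_n$ fixes every point of $\varphi^{-n}(\Gamma)$, a set which contains $\Gamma$. It slides every other point horizontally, without meeting this set, by at most $\lambda^{-n}\max\alpha_\sigma$. So it induces an increasing homeomorphism of each horizontal section of each $R_i$. This gives the convergence and (i). The relation $P_n\circ f=\varphi\circ P_{n+1}$ passes to the limit.

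By \eqref{eq:v}, $\D P_n\,v=e_v+\lambda^{-2n}(u\circ f^n)\,e_h$. Since $u$ is bounded, (ii) follows. For $(x,y)\in D$ we have $f^n(x,y)=(x_n,\lambda^{-n}y)$ with $|x_n|\leqslant|x|$. Hence $P_n(x,y)=(\lambda^{-n}x_n,y)$, which proves (iii).
\end{proof}

By (i) and (ii), the restriction of $P$ to $\gamma$ is continuous, non-decreasing and onto, and it intertwines the closed branches of $T$ and $T_0$ on each $\overline{I_i}$. This is the sense in which $T$ is semi-conjugated to $T_0$ in Theorem~\ref{thm:2}. In particular (S1) holds, the exceptional fibres being those of the endpoints of the $I_i$.

Condition (S2) holds too. If $P(T^nz)=P(z)$ with $n\geqslant1$, then $P$ sends the path from $z$ to $T^nz$ through the rectangles to a closed path that moves vertically upwards. This would be a closed vertical leaf or a chain of vertical saddle connections, and there is none.

After rescaling $\gamma$, Lemma~\ref{lem:semi} therefore provides the unique invariant measure $\nu$ of $T$, whose support $\Omega$ is an attractor for $T$ and $T^{-1}$.

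\begin{proposition}\label{prop:Omega}
We have $\Omega=K\cap\gamma$. This is an invariant Cantor set, and $T$ has wandering intervals.
\end{proposition}

\begin{proof}
Let $W$ be the horizontal separatrix containing $\gamma$, with its origin included. It is preserved by $f$, $\varphi$ and $P$. The set $K$ contains no segment of $W$ of positive length. Indeed, the iterates of such a segment would stay in $K$ and grow exponentially, so they would cross a vertical side of some $R_i$, which lies in $\Gamma\subset U$.

By Proposition~\ref{prop:P}(iii), $P$ collapses each component of $W\cap D$ to a point of that component. Since $P=\varphi^{-n}\circ P\circ f^n$, the map $P$ is locally constant on $W\cap U$, and so $\Omega\subset K$.

Conversely, let $z\in K\cap\gamma$. The endpoints of $\gamma$ lie in $\Gamma$, so $z$ is interior to $\gamma$, and there are points $z^-<z<z^+$ of $U\cap\gamma$ arbitrarily close to $z$. For large $n$ the points $f^nz^\pm$ lie in $D$, and they are separated in $W$ by $f^nz\notin D$. They thus belong to different components of $W\cap D$, and have different images under $P$. Hence $P(z^-)\neq P(z^+)$, which shows that $z\in\Omega$.

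So $\Omega=K\cap\gamma$ has empty interior, and it is invariant by Corollary~\ref{cor:flow}. It has no isolated point since $\nu$ has no atom. Finally, let $J$ be a component of $\gamma\smallsetminus\Omega$. It lies in a fibre of $P$, so by (S2) its iterates are pairwise disjoint, and the orbits of the left endpoints of the $I_i$ meet it in finitely many points. These points cut $J$ into wandering intervals.
\end{proof}

\subsection{The measure $\mu$ and the end of the proof}\label{sec:mu}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Assertions (i) and (ii) are Corollary~\ref{cor:flow}. Assertion (v) and the $\cC^1$ statement follow from Propositions~\ref{prop:u} and \ref{prop:susp}--\ref{prop:Omega}.

By Proposition~\ref{prop:Omega}, $K$ is the union of the trajectory arcs over $\Omega$ in the rectangles. The set $\Gamma\smallsetminus\Sigma$ consists of finitely many arcs of trajectories, each leaving or reaching $\Sigma$. So an infinite half-trajectory eventually avoids $\Gamma$, and from then on it follows a half-orbit of $T$ through the rectangles. That half-orbit has limit set $\Omega$, which gives (iv).

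The invariant probability measures of a suspension are the normalized products of an invariant measure of the base with $\D t$. So there is only one, $\mu$. It is proportional to $\nu\otimes\Leb$ and has support $K$. This proves (iii).

By (ii), $f_*\mu$ is invariant under the flow, so $f_*\mu=\mu$. By Proposition~\ref{prop:P}, $P$ sends the point with suspension coordinates $(z,t)$ to the point $(P(z),t)$ of the same rectangle. Thus $P$ maps $\mu$ to the normalized area. It is also injective outside a $\mu$-null set, since $P|_\gamma$ has only countably many non-trivial fibres and these are $\nu$-null. So $(f,\mu)$ is isomorphic to $\varphi$ with its area, which is Bernoulli by \cite[Expos\'e~10]{FLP}.

The unstable manifolds of $f^{-1}$ in $K$ are the trajectories of $h_t$, and the conditional measures of $\mu$ on them are proportional to $\D t$. They are thus absolutely continuous, which is the definition of an SRB measure \cite{Young}. This proves (vi).

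Lastly, $f$ is transitive on $K$, because $\mu$ is mixing and has support $K$. By the closing lemma, periodic points are dense in $K$. So $K$ is an Axiom~A attractor for $f^{-1}$, and the results of \cite{Ruelle} apply to it when the $k_\sigma$ are $\cC^2$.
\end{proof}

\end{document}
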